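\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The mean-field limit of Born--Infeld point charges, with an application
to the Vlasov--Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Vlasov--Born--Infeld equation is derived from the Newtonian motion of $N$
point charges on the torus $\TT^n$, $n\ge2$. No cutoff is used, the charges are
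not smeared, and the interaction may be repulsive or attractive. Near a regular
solution, propagation of chaos holds in relative entropy with an algebraic rate.
For arbitrary data of bounded entropy and kinetic energy per particle, every
limit point is a weak solution on every time interval. The main tool is a local
formula for the force on one charge, which comes from a comparison estimate for
the field equation with measure data. As an application, the Vlasov--Poisson
equation is obtained from Coulomb charges whose field strength is capped at a
level independent of $N$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper studies $N$ point charges $x_1,\dots,x_N\in\TT^n=\RR^n/\mathbb Z^n$,
$n\geq2$, whose common potential is governed by a quasilinear equation with
measure datum. The model case is the electrostatic Born--Infeld equation
\cite{BI} with a neutralizing background,
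\begin{equation}\label{BI}
-\dv\frac{\nabla u}{\sqrt{1-|\nabla u|^2/b^2}}
=\frac1N\sum_{i=1}^N\delta_{x_i}-1 ,
\end{equation}
where $b>0$ is fixed. Born and Infeld proposed this law in order to give point
charges a finite energy. Our first aim is to prove that the dynamics it
generates converges, as $N\to\infty$, to the corresponding Vlasov equation.
The difficulty is that there is no superposition principle. The force on a
charge is not a sum over pairs, and no formula for it is available.

Our second aim is to apply the same argument to a capped Coulomb field, for which
the limit is the classical Vlasov--Poisson equation.

Both cases are covered by a Lagrangian $L$ on the closed ball
$\overline{B_b}\subset\RR^n$ such that, for some $\lambda>0$,
\begin{equation}\label{L}
L\in C(\overline{B_b})\cap C^\infty(B_b),\qquad D^2L\ge\lambda I\ \text{ in }B_b .
\end{equation}
The two examples are
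\[
L_{BI}(\xi)=b^2\Big(1-\sqrt{1-|\xi|^2/b^2}\Big),\qquad L_C(\xi)=\tfrac12|\xi|^2 .
\]
The energy of a probability measure $\mu$ on $\TT^n$ is
\[
\cE(\mu)=\max_{|\nabla u|\le b}J_\mu(u),\qquad
J_\mu(u)=\int u\,d\mu-\int u\,dx-\int L(\nabla u)\,dx .
\]
By the Arzel\`a--Ascoli theorem and strict concavity, there is exactly one
maximizer $u_\mu$ with zero mean. For $L=L_{BI}$ this is the usual variational
solution of the Born--Infeld equation \cite{BS,Ki,BDP}.

For $X=(x_1,\dots,x_N)$ put $\mu_X=\frac1N\sum_i\delta_{x_i}$, $u_X=u_{\mu_X}$
and $\cE_N(X)=\cE(\mu_X)$. The function $\cE_N$ is a supremum of functions that
are $b/N$-Lipschitz in each $x_i$. Hence
\begin{equation}\label{G}
G_i(X):=N\nabla_{x_i}\cE_N(X)\ \text{ exists for a.e. }X,\qquad |G_i|\le b .
\end{equation}
Given a coupling constant $\kappa\in\RR$, the Hamiltonian
$\frac12|V|^2+\kappa N\cE_N(X)$, where $V=(v_1,\dots,v_N)$, yields Newton's
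equations
\begin{equation}\label{Newton}
\dot x_i=v_i,\qquad \dot v_i=-\kappa\,G_i(X).
\end{equation}
The expected limit is
\begin{equation}\label{Vlasov}
\partial_tf+v\cdot\nabla_xf-\kappa\nabla u_{\rho}\cdot\nabla_vf=0,
\qquad \rho=\int f\,dv .
\end{equation}
The force \eqref{G} is bounded and measurable, so we treat \eqref{Newton} through
its Liouville equation, as in \cite{JW}.

\begin{definition}\label{def-ent}
An entropy solution on $[0,T]$ is a weakly continuous curve $f_N(t)$ of
probability densities on $(\TT^n\times\RR^n)^N$ that solves
\begin{equation}\label{Liouville}
\partial_tf_N+\sum_iv_i\cdot\nabla_{x_i}f_N-\kappa\sum_iG_i\cdot\nabla_{v_i}f_N=0
\end{equation}
in distributions and satisfies $\sup_t\int|V|^2f_N(t)<\infty$ and
\[
\int f_N(t)\log f_N(t)\le\int f_N(0)\log f_N(0)<\infty\qquad\text{for all }t.
\]
\end{definition}

Entropy solutions exist for every datum with finite entropy and kinetic energy
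(Proposition \ref{ex-ent}). Any flow of \eqref{Newton} that preserves Lebesgue
measure produces one. Conversely, by the superposition principle
\cite[Theorem 8.2.1]{AGS}, an entropy solution is the law at time $t$ of a random
absolutely continuous solution $z_i(t)=(x_i(t),v_i(t))$, $1\le i\le N$, of
\eqref{Newton}. We call any such random solution a \emph{particle system}. Our
results hold for all of them, so uniqueness for \eqref{Newton} is not needed.

\begin{definition}\label{def-reg}
A regular solution of \eqref{Vlasov} on $[0,T]$ is a positive $C^1$ solution
$\bar f$ of mass one such that $\bar u=u_{\bar\rho}\in C([0,T];C^2(\TT^n))$ and,
for some $K\ge1$,
\begin{gather}
-K(1+|v|^2)\le\log\bar f\le K-|v|^2/K,\qquad
|\nabla_{x,v}\log\bar f|\le K(1+|v|),\label{R1}\\
|\nabla\bar u|\le b-1/K,\qquad |D^2\bar u|\le K.\label{R2}
\end{gather}
\end{definition}

Under \eqref{R2}, concavity shows that $\bar u=u_{\bar\rho}$ is equivalent to
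$-\dv\nabla L(\nabla\bar u)=\bar\rho-1$ and $\int\bar u=0$. Regular solutions are
constructed in Proposition \ref{ex-reg}. Throughout the paper,
\[
\alpha=\frac1{3n^2},\qquad \beta=\frac2{3n^2+4n+2},\qquad\text{so that }\alpha<\beta.
\]
Our first theorem bounds the relative entropy per particle,
\[
H_N(t)=\frac1N\int f_N(t)\log\frac{f_N(t)}{\bar f(t)^{\otimes N}} .
\]

\begin{theorem}\label{main}
Assume \eqref{L}. Let $\bar f$ be a regular solution of \eqref{Vlasov} and $f_N$
an entropy solution of \eqref{Liouville} on $[0,T]$. Then for all $t\in[0,T]$,
\begin{equation}\label{main-est}
H_N(t)+\int\frac1N\sum_i|G_i-\nabla\bar u(t,x_i)|^2f_N(t)
\le C\big(H_N(0)+N^{-\alpha}\big).
\end{equation}
Here $C$ depends only on $n,b,L,\kappa,K$ and $T$.
\end{theorem}

\begin{corollary}\label{chaos}
In Theorem \ref{main}, suppose that $f_N(0)=\bar f(0)^{\otimes N}$. If $f_N$ is
symmetric in the particles, then its $k$-particle marginals satisfy
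\[
\|f_{N,k}(t)-\bar f(t)^{\otimes k}\|_{L^1}^2\le CkN^{-\alpha},\qquad 1\le k\le N.
\]
For any particle system with law $f_N$, let $\bar z_i$ be the characteristic of
\eqref{Vlasov} starting at $z_i(0)$. Then
\[
\EE\,\frac1N\sum_i\sup_{t\le T}|z_i(t)-\bar z_i(t)|^2\le CN^{-\alpha}.
\]
\end{corollary}

For the Born--Infeld Lagrangian the limit can also be identified without any
regularity assumption, and for all times. Let $\mathcal P$ be the space of
probability measures on $\TT^n\times\RR^n$ with the weak topology.

\begin{theorem}\label{weak}
Let $L=L_{BI}$ and $T>0$. For each $N$, consider a particle system on $[0,T]$ such
that
\[
\frac1N\int f_N(0)\log f_N(0)\le K,\qquad \frac1N\int|V|^2f_N(0)\le K,
\]
with $K$ independent of $N$. Then the laws of
$\nu_N(t)=\frac1N\sum_i\delta_{z_i(t)}$ are tight on $C([0,T];\mathcal P)$. Every
limit law is concentrated on curves $f$ such that $\rho(t)\in L^1(\TT^n)$ for a.e.
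$t$ and \eqref{Vlasov} holds in distributions.
\end{theorem}

We now compare these results with earlier work. For pair forces, the Vlasov limit
goes back to Braun--Hepp \cite{BH} and Dobrushin \cite{Do} in the Lipschitz case.
It was proved by Hauray--Jabin \cite{HJ} for singularities $|x|^{-a}$ with $a<1$,
by Jabin--Wang \cite{JW} for bounded forces, and by Bresch--Duerinckx--Jabin
\cite{BDJ} for locally square integrable forces. None of these classes contains
the three-dimensional Coulomb force. That force has been treated for monokinetic
data by Serfaty and Duerinckx \cite{Se}. It has also been treated with a cutoff at
distance $N^{-\theta}$, for $\theta<1/3$ by Lazarovici--Pickl \cite{LP}, for
$\theta<7/18$ by Grass \cite{Gr}, and for $\theta<5/12$ by Feistl-Held and Pickl
\cite{FP}. Regularized charges coupled to a semilinear Poisson equation are
considered in \cite{GP}.

The program of deriving Vlasov equations from true point charges, by using a
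field law with finite self-energy, is described by Elskens and Kiessling
\cite{EK}, who work with a linear higher order law. For the Born--Infeld law the
static problem has been studied in depth \cite{BS,Ki,BDP,BIMM,DFM}, but we know of
no earlier proof of a Vlasov limit.

Taking $L=L_C$ in Theorem \ref{main} gives our application.

\begin{corollary}\label{VP}
Let $\bar f$ be a $C^1$ solution of mass one of the Vlasov--Poisson equation
\[
\partial_t\bar f+v\cdot\nabla_x\bar f-\kappa\nabla\bar u\cdot\nabla_v\bar f=0,
\qquad -\Delta\bar u=\bar\rho-1,
\]
on $[0,T]$, satisfying \eqref{R1} and $\bar u\in C([0,T];C^2(\TT^n))$. Fix any
$b>\sup|\nabla\bar u|$, and let the charges interact through
\[
\cE_N(X)=\max_{|\nabla u|\le b}
\Big\{\frac1N\sum_iu(x_i)-\int u\,dx-\frac12\int|\nabla u|^2dx\Big\}.
\]
Then the conclusions of Theorem \ref{main} and Corollary \ref{chaos} hold.
\end{corollary}

\begin{remark}\rm
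For $n=3$, the Coulomb field of a charge $1/N$ exceeds $b$ only within distance
$(4\pi bN)^{-1/2}$. This is below all the cutoff scales listed above. However, the
cap is a many-body constraint, and Corollary \ref{VP} makes no claim about
truncated pair potentials. The uncapped case $b=\infty$ is not covered, and we do
not expect the exponent $\alpha$ to be optimal.
\end{remark}

Theorems \ref{main} and \ref{weak} both rest on a deterministic estimate for the
force on a single charge. It involves two scales, one on each side of the typical
spacing $N^{-1/n}$:
\begin{equation}\label{scales}
\ell=\lfloor N^{(1-\beta)/n}\rfloor^{-1},\qquad M=N\ell^n,\qquad r=(NM)^{-1/n}.
\end{equation}
Note that $N^\beta\le M\le2^nN^\beta$, $r=M^{-2/n}\ell$ and $\ell\le2N^{-\beta}$.

\begin{theorem}\label{force}
Assume \eqref{L}, and let $0<\varepsilon<1/2$ and $A\ge1$. There are constants $C$
and $N_0$, depending only on $n,b,L,\varepsilon,A$, with the following property.
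Suppose that $N\ge N_0$, that $\cE_N$ is differentiable at $X$, and that
\[
\mu_X(B_\ell(x_i))\le A\ell^n,\qquad |x_j-x_i|\ge r\ \text{ for all }j\ne i .
\]
Then for every $\xi\in\RR^n$ with $|\xi|\le(1-2\varepsilon)b$,
\[
|G_i(X)-\xi|^2\le C\fint_{B_\ell(x_i)}|\nabla u_X-\xi|^2dx+CN^{-\beta}.
\]
\end{theorem}

To prove this, we compare $u_X$ with the source-free solution that has the same
boundary values on $B_\ell(x_i)$. We then move the charge together with the
difference of the two solutions. Charges that violate the hypotheses are rare in
the sense of entropy, and \eqref{G} suffices for them.

Comparing with a source-free solution, and setting aside the region where the
datum concentrates, is the scheme behind the gradient estimates for measure data
in \cite{Mi,DM,NP}. We use that scheme but no result of those papers. The relative
entropy method and the cancellation in the velocity variable are those of
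\cite{JW}. Apart from linear elliptic theory, the only regularity result we need is
Savin's small perturbation theorem \cite{Sa}.

Section \ref{s2} contains the local comparison estimates, and Section \ref{s3} the
proof of Theorem \ref{force}. Theorems \ref{main} and \ref{weak} and Corollary
\ref{chaos} are proved in Section \ref{s4}. Section \ref{s5} establishes the
existence of entropy solutions and of regular solutions.

\section{Local comparison estimates}\label{s2}

From now on $b=1$. This is achieved by replacing $u$, $L(\xi)$ and $\kappa$ with
$u/b$, $L(b\xi)/b$ and $\kappa b$. We call a function \emph{admissible} if it is
$1$-Lipschitz.

Let $\tilde u$ be admissible. Compare $u_\mu$ with $(1-t)u_\mu+t\tilde u$, use
\eqref{L}, and let $t\downarrow0$. This gives
\begin{equation}\label{convex}
\frac\lambda2\int|\nabla(u_\mu-\tilde u)|^2dx\le J_\mu(u_\mu)-J_\mu(\tilde u).
\end{equation}
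Adding two such inequalities, we find
\begin{equation}\label{monotone}
\lambda\int|\nabla(u_\mu-u_{\mu'})|^2dx\le\int(u_\mu-u_{\mu'})\,d(\mu-\mu').
\end{equation}
In particular, $\mu\mapsto\nabla u_\mu$ is continuous from the weak topology to
$L^2(\TT^n)$, and its range is compact.

Let $u=u_\mu$, and let $B$ be a ball of radius $\ell\le1/4$. We denote by $w$ the
solution of
\begin{equation}\label{w}
\min\Big\{\int_BL(\nabla w)\,dx:\ |\nabla w|\le1\text{ in }B,\ w=u\text{ on }
\partial B\Big\},
\end{equation}
extended by $u$ outside $B$. Then $w$ is admissible on $\TT^n$.

\begin{lemma}\label{comparison}
Suppose that $\mu(B)\le A\ell^n$, and put $\phi=u-w$. Then
\[
\int_B|\nabla\phi|^2dx\le C\ell^n\|\phi\|_\infty,\qquad
\|\phi\|_\infty\le C\ell^{1+1/n},
\]
where $C=C(n,\lambda,A)$.
\end{lemma}

\begin{proof}
We have $\int_BL(\nabla w)\le\int_BL(\nabla u)$. Hence \eqref{convex} gives
\[
\frac\lambda2\int_B|\nabla\phi|^2dx\le\int_B\phi\,d\mu-\int_B\phi\,dx
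\le C\ell^n\|\phi\|_\infty .
\]
Since $\phi$ vanishes on $\partial B$ and $|\nabla\phi|\le2$, Morrey's inequality
yields
\[
\Big(\frac{\|\phi\|_\infty}\ell\Big)^{n+1}\le C\fint_B|\nabla\phi|^{n+1}dx
\le C\fint_B|\nabla\phi|^2dx\le C\|\phi\|_\infty .
\]
This is the second bound.
\end{proof}

We next recall the form of \cite[Theorem 1.1]{Sa} that we need.

\begin{theorem}[Savin]\label{savin}
Let $\mathcal F(P,q)$ be a smooth function of a symmetric matrix $P$ and a vector
$q$. Assume that it is nondecreasing in $P$, that $\mathcal F(0,0)=0$, and that it
is uniformly elliptic on the set $\{\|P\|\le\eta,\ |q|\le\eta\}$. Then there is
$c>0$ such that every viscosity solution of $\mathcal F(D^2z,\nabla z)=0$ in $B_1$
with $\|z\|_\infty\le c$ satisfies $\|z\|_{C^{2,1/2}(B_{1/2})}\le\eta$. The
constant $c$ depends only on $n$, $\eta$, and the ellipticity constants and $C^2$
norm of $\mathcal F$ on that set.
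\end{theorem}

\begin{lemma}\label{regular}
Let $w$ be as in \eqref{w}, let $|\xi|\le1-2\varepsilon$, and put
$\delta^2=\fint_B|\nabla w-\xi|^2dx$. There are $\delta_0>0$ and $C$, depending only
on $n,L,\varepsilon$, such that the following holds if $\delta\le\delta_0$. In the
concentric ball $\frac14B$, the function $w$ is a $C^2$ solution of
$\dv\nabla L(\nabla w)=0$, and
\[
|\nabla w-\xi|+\ell\,|D^2w|\le C\delta .
\]
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1$. Let $z=w-\xi\cdot x-c_0$, with $c_0$ chosen so that
$z$ has zero mean. The inequalities of Poincar\'e and Morrey give
\[
\|z\|_{L^2}\le C\delta,\qquad \|z\|_\infty\le C\delta^{2/(n+1)} .
\]

Suppose that a smooth function $\varphi$ touches $w$ from above at $x_0$, with
$|\nabla\varphi(x_0)|<1$ and $\dv\nabla L(\nabla\varphi)(x_0)<0$. After adding
$|x-x_0|^4$, the contact is strict. Both inequalities persist in a small ball around
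$x_0$. For small $t>0$, the set $D$ of points of this ball where $w>\varphi-t$ is
nonempty and compactly contained in it. By convexity,
\[
\int_D\big(L(\nabla w)-L(\nabla\varphi)\big)dx
\ge-\int_D(w-\varphi+t)\dv\nabla L(\nabla\varphi)\,dx>0 .
\]
Replacing $w$ by $\varphi-t$ on $D$ then contradicts \eqref{w}. Contact from below
is handled in the same way.

It follows that $z$ is a viscosity solution of
\[
\vartheta(\nabla z)\operatorname{tr}\big(D^2L(\xi+\nabla z)D^2z\big)=0,
\]
where $\vartheta\in C_c^\infty(B_\varepsilon)$ is nonnegative and equals $1$ on
$B_{\varepsilon/2}$. If $\delta_0$ is small, Theorem \ref{savin} gives
$\|z\|_{C^{2,1/2}(B_{1/2})}\le\varepsilon/2$. Thus in $B_{1/2}$ the function $z$
solves a linear, uniformly elliptic equation whose coefficients have bounded
Lipschitz norm. The local maximum estimate and the Schauder estimate
\cite[Theorems 9.20 and 6.2]{GT} now give
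$\|z\|_{C^2(B_{1/4})}\le C\|z\|_{L^2(B_{1/2})}\le C\delta$.
\end{proof}

\section{The force on a single charge}\label{s3}

This section is devoted to Theorem \ref{force}. We take $x_i=0$, $u=u_X$ and
$B=B_\ell$. We let $w$ be as in \eqref{w} and put $\phi=u-w$. The key step is the
following lemma.

\begin{lemma}\label{move}
Assume the hypotheses of Theorem \ref{force} on $X$, with $r\le\ell/4\le1/16$.
Suppose that $w$ is a $C^2$ solution of $\dv\nabla L(\nabla w)=0$ in $B_{\ell/4}$,
and that $|\nabla w|\le1-\varepsilon$ and $\ell|D^2w|\le1$ there. Then
\[
|G_i(X)-\nabla w(0)|\le C\,\frac{N\ell^n}{r}\,\|\phi\|_\infty,
\qquad C=C(n,L,\varepsilon,A).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$. For small
$s>0$ put
\[
\Phi(x)=x+sr\,\chi(x/r)\,e .
\]
This diffeomorphism maps $B_r$ onto itself and is the identity outside a compact
subset of $B_r$. It moves $x_i$ to $sre$ and fixes all other charges. Let $X_s$ be
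the new configuration. We bound $\cE_N(X_s)$ from below by using the competitor
\[
\tilde u=w+(1-\tau)\,\phi\circ\Phi^{-1},\qquad \tau=\Lambda s,
\]
where $\Lambda$ is a large constant. The factor $1-\tau$ is there to preserve the
gradient constraint.

\medskip\noindent\textbf{1. Admissibility.}
Outside $B_r$ we have $\tilde u=(1-\tau)u+\tau w$, so $|\nabla\tilde u|\le1$ there.
For a.e. $x\in B_r$ write
\[
a=\nabla w(x),\quad d=\nabla\phi(x),\quad
a'=\nabla w(\Phi(x)),\quad d'=(1-\tau)D\Phi(x)^{-T}d .
\]
Then $\nabla\tilde u(\Phi(x))=a'+d'$, $|a+d|\le1$ and $|d|\le2$. Moreover, with
$C_1=C_1(n)$,
\[
|a'-a|\le C_1s,\qquad |d'-(1-\tau)d|\le C_1s|d| .
\]
Consequently
\begin{equation}\label{combination}
a'+d'=(1-\tau)(a+d)+\tau\zeta\qquad\text{with }|\zeta-a|\le3C_1/\Lambda .
\end{equation}
We fix $\Lambda=3C_1/\varepsilon$. Then $|\zeta|\le1$, and so $\tilde u$ is
admissible.

\medskip\noindent\textbf{2. The field term.}
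Put $\cB(a,d)=L(a+d)-L(a)-\nabla L(a)\cdot d$. We claim that
\begin{equation}\label{bregman}
0\le\cB(a,d)\le C|d|^2,\qquad \cB(a',d')\le\cB(a,d)+Cs|d|^2 .
\end{equation}
If $|d|\le\varepsilon/2$, both bounds follow from
\[
\cB(a,d)=\int_0^1(1-t)\,D^2L(a+td)[d,d]\,dt .
\]
Indeed, for small $s$ the points $a+td$ and $a'+td'$ lie in $B_{1-\varepsilon/4}$,
where $D^2L$ and $D^3L$ are bounded.

If $|d|>\varepsilon/2$, the first bound holds because $L$ is bounded. By
\eqref{combination} and convexity,
\[
L(a'+d')\le(1-\tau)L(a+d)+\tau L(\zeta)\le L(a+d)+Cs .
\]
The other two terms of $\cB$ change by at most $Cs$. Since
$s\le4s|d|^2/\varepsilon^2$, the claim follows.

Changing variables, and using \eqref{bregman} together with $\det D\Phi\le1+Cs$ and
$\tau=\Lambda s$, we obtain
\[
\int_{B_r}\cB\big(\nabla w,\nabla(\tilde u-w)\big)dx
\le(1-\tau)\int_{B_r}\cB(\nabla w,\nabla\phi)\,dx+Cs\int_{B_r}|\nabla\phi|^2dx .
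\]
The function $\phi\circ\Phi^{-1}-\phi$ is Lipschitz and has compact support in
$B_r$. The equation for $w$ therefore gives
\[
\int_{B_r}\nabla L(\nabla w)\cdot\nabla(\tilde u-w)\,dx
=(1-\tau)\int_{B_r}\nabla L(\nabla w)\cdot\nabla\phi\,dx .
\]
Adding the last two relations, we get
\[
\int_{B_r}L(\nabla\tilde u)\,dx\le
\int_{B_r}\big((1-\tau)L(\nabla u)+\tau L(\nabla w)\big)dx
+Cs\int_{B_r}|\nabla\phi|^2dx .
\]
On $B\setminus B_r$ the same inequality holds without the last term, by convexity.
Outside $B$ we have $\tilde u=u$. The minimality of $w$ and Lemma \ref{comparison}
now yield
\begin{equation}\label{field}
\int_{\TT^n}L(\nabla\tilde u)\,dx\le\int_{\TT^n}L(\nabla u)\,dx
+Cs\,\ell^n\|\phi\|_\infty .
\end{equation}

\medskip\noindent\textbf{3. The charge terms.}
We have
\[
\tilde u(sre)=u(0)+sr\,\nabla w(0)\cdot e-\tau\phi(0)+o(s),\qquad
\tilde u(x_j)=u(x_j)-\tau\phi(x_j)\quad(j\ne i).
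\]
A change of variables also gives
$|\int(\tilde u-u)\,dx|\le Cs\,\ell^n\|\phi\|_\infty$. Recall that $\phi=0$ outside
$B$ and $\mu_X(B)\le A\ell^n$. Together with \eqref{field}, this shows that
\[
\cE_N(X_s)-\cE_N(X)\ge J_{\mu_{X_s}}(\tilde u)-J_{\mu_X}(u)
\ge\frac{sr}N\,\nabla w(0)\cdot e-Cs\,\ell^n\|\phi\|_\infty+o(s).
\]
Multiply by $N/(sr)$ and let $s\downarrow0$. We obtain
\[
\big(G_i(X)-\nabla w(0)\big)\cdot e\ge-C\,\frac{N\ell^n}r\,\|\phi\|_\infty .
\]
Since $e$ is an arbitrary unit vector, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
Put $\delta_1^2=\fint_B|\nabla u-\xi|^2dx$. Since $|G_i-\xi|\le2$, we may assume
that $\delta_1$ is below any fixed positive constant. By Lemma \ref{comparison},
\[
\fint_B|\nabla w-\xi|^2dx\le2\delta_1^2+C\ell .
\]
Hence, for small $\delta_1$ and large $N$, Lemma \ref{regular} applies. It provides
the hypotheses of Lemma \ref{move} and the bound
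\[
|\nabla w(0)-\xi|^2\le C(\delta_1^2+\ell)\le C(\delta_1^2+N^{-\beta}).
\]
By Lemmas \ref{move} and \ref{comparison} and by \eqref{scales},
\[
|G_i-\nabla w(0)|^2\le C\Big(\frac{M\ell^{1+1/n}}r\Big)^2
=CM^{2+4/n+2/n^2}N^{-2/n^2}\le CN^{-\beta}.
\]
The last step holds because $\beta(3+4/n+2/n^2)=2/n^2$. Combining the two bounds
proves the theorem.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{weak} and Corollary \ref{chaos}}
\label{s4}

We first estimate the number of charges to which Theorem \ref{force} does not
apply. Divide $\TT^n$ into $\ell^{-n}$ cubes $Q$ of side $\ell$. Given $A\geq1$,
call $Q$ \emph{crowded} if $\mu_X(Q)>A\ell^n$, and let $m_A(X)$ be the total
$\mu_X$-mass of the crowded cubes. Let $\cC(X)$ be the fraction of indices $i$ such
that $|x_j-x_i|<r$ for some $j\ne i$.

An index $i$ is \emph{good} if $|x_j-x_i|\ge r$ for all $j\ne i$ and neither the
cube containing $x_i$ nor any cube touching it is crowded. Theorem \ref{force}
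applies to good indices, with $3^nA$ in place of $A$. A crowded cube has more mass
than each of its uncrowded neighbors, so
\begin{equation}\label{bad}
\frac1N\,\#\{i:\ i\text{ is not good}\}\le\cC(X)+3^nm_A(X).
\end{equation}
Every ball of radius $\ell$ contains at most $3^nAN\ell^n$ charges with good index.
By Fubini's theorem, for $\psi\ge0$,
\begin{equation}\label{overlap}
\frac1N\sum_{i\text{ good}}\fint_{B_\ell(x_i)}\psi\,dx\le C(n)A\int_{\TT^n}\psi\,dx .
\end{equation}

Let $g$ be a positive probability density on $\TT^n\times\RR^n$ whose spatial
marginal satisfies $\varrho\le K_1$. Put $p_Q=\int_Q\varrho\,dx$ and
$\hat p_Q=\mu_X(Q)$, and define
\[
\cD(X)=\sum_Q\hat p_Q\log\frac{\hat p_Q}{p_Q}=\sum_Q\Theta_Q,\qquad
\Theta_Q=\hat p_Q\log\frac{\hat p_Q}{p_Q}-\hat p_Q+p_Q .
\]
The inequality $\log y\ge1-1/y$, applied to $y=\sqrt{\hat p_Q/p_Q}$, shows that
\begin{equation}\label{hellinger}
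\Theta_Q\ge\big(\sqrt{\hat p_Q}-\sqrt{p_Q}\big)^2 .
\end{equation}
Let $f_N$ be a probability density and put
$h=\frac1N\int f_N\log(f_N/g^{\otimes N})$. We shall use the Gibbs inequality
\begin{equation}\label{gibbs}
\int\Psi f_N\le Nh+\log\int e^\Psi g^{\otimes N}.
\end{equation}

\begin{lemma}\label{rare}
There is $C=C(n,K_1)$ such that, for every $\theta>0$,
\[
\int\cD f_N\le h+CN^{-\alpha},\qquad
\int\cC f_N\le\frac2\theta\Big(h+\frac{Ce^\theta}M\Big).
\]
\end{lemma}

\begin{proof}
Under $g^{\otimes N}$, each possible value of $(\hat p_Q)_Q$ has probability at most
$e^{-N\cD}$; see \cite[Theorem 11.1.4]{CT}. With $k=\ell^{-n}=N/M$, the number of
possible values is at most
\[
\binom{N+k}k\le\big(e(1+M)\big)^{N/M}.
\]
This number therefore bounds $\int e^{N\cD}g^{\otimes N}$. By \eqref{gibbs},
\[
\int\cD f_N\le h+M^{-1}\log\big(e(1+M)\big)\le h+CN^{-\alpha}.
\]

Next, let $S_-$ count the indices $i$ such that $|x_j-x_i|<r$ for some $j<i$. Define
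$S_+$ in the same way with $j>i$. Then $N\cC\le S_-+S_+$. Under $g^{\otimes N}$ and
given $x_1,\dots,x_{i-1}$, the index $i$ is counted in $S_-$ with probability at
most $K_1N|B_r|=C/M$. Hence
\[
\int e^{\theta S_-}g^{\otimes N}\le(1+Ce^\theta/M)^N,
\]
and the same holds for $S_+$. Applying \eqref{gibbs} to $\theta S_\pm$ gives the
second bound.
\end{proof}

\begin{proposition}\label{mean-square}
Let $\bar f$ be a regular solution, and fix $t$. Take $g=\bar f(t)$ in the
definition of $\cD$. Then for a.e. $X$,
\[
\frac1N\sum_i|G_i(X)-\nabla\bar u(x_i)|^2\le C\big(\cD(X)+\cC(X)+N^{-\beta}\big),
\qquad C=C(n,L,K).
\]
\end{proposition}

\begin{proof}
The left side is at most $4$, so we may assume that $N$ is large. By \eqref{R1},
$\bar\rho\le K_1$ with $K_1=K_1(n,K)\ge1$. Take $A=4K_1$. Then \eqref{hellinger}
gives
\[
\hat p_Q\le4\Theta_Q\ \text{ if $Q$ is crowded},\qquad
(\hat p_Q-p_Q)^2\le4A\ell^n\Theta_Q\ \text{ otherwise}.
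\]
In particular, $m_A\le4\cD$.

The function $\psi=u_X-\bar u$ is $2$-Lipschitz and has zero mean, so
$|\psi|\le2\sqrt n$. Let $\psi_Q$ be its average over $Q$. We apply
\eqref{monotone} and treat the crowded and uncrowded cubes separately:
\begin{align*}
\lambda\|\nabla\psi\|_2^2&\le C\ell+\sum_Q\psi_Q(\hat p_Q-p_Q)\\
&\le C\ell+C\cD+C\Big(\sum_Q\ell^n\psi_Q^2\Big)^{1/2}\cD^{1/2}
\le C\ell+C\cD+C\|\nabla\psi\|_2\,\cD^{1/2}.
\end{align*}
The last step uses the inequalities of Jensen and Poincar\'e. Thus
$\|\nabla\psi\|_2^2\le C(\cD+\ell)$.

For a good index $i$, apply Theorem \ref{force} with $\xi=\nabla\bar u(x_i)$. In
view of \eqref{R2},
\[
|G_i-\nabla\bar u(x_i)|^2\le C\fint_{B_\ell(x_i)}|\nabla\psi|^2dx+C\ell^2+CN^{-\beta}.
\]
We sum these bounds by means of \eqref{overlap}. For the remaining indices we use
$|G_i-\nabla\bar u(x_i)|\le2$ and \eqref{bad}. This gives the assertion.
\end{proof}

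\begin{proof}[Proof of Theorem \ref{main}]
Put $Y=\nabla_v\log\bar f$ and $a_i=\kappa\big(G_i(X)-\nabla\bar u(t,x_i)\big)$. By
\eqref{Vlasov},
\[
\big(\partial_t+v_i\cdot\nabla_{x_i}-\kappa G_i\cdot\nabla_{v_i}\big)
\log\bar f(t,x_i,v_i)=-a_i\cdot Y(t,x_i,v_i).
\]
Test \eqref{Liouville} with $\log\bar f^{\otimes N}$ times a cutoff in $V$. The
cutoff can be removed by \eqref{R1} and the bound on the second moments. Combining
the result with the entropy inequality of Definition \ref{def-ent}, we get
\begin{equation}\label{entropy}
H_N(t)\le H_N(0)+\frac1N\int_0^t\!\int\sum_ia_i\cdot Y(s,x_i,v_i)\,f_N(s)\,ds .
\end{equation}
In particular, $H_N$ is bounded on $[0,T]$.

By \eqref{R1}, $\bar\rho$ is bounded below, $\bar f$ has Gaussian decay and $Y$
grows at most linearly in $v$. Also,
$\int Y\bar f\,dv=\int\nabla_v\bar f\,dv=0$. Therefore, for $|a|\le2|\kappa|$,
\[
\frac1{\bar\rho}\int e^{a\cdot Y}\bar f\,dv
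\le1+\frac{|a|^2}{\bar\rho}\int|Y|^2e^{2|\kappa||Y|}\bar f\,dv\le e^{C_0|a|^2}.
\]
The vectors $a_i$ depend only on the positions. Integrating first in the
velocities, we see that
\[
\Psi=\sum_i\big(a_i\cdot Y(s,x_i,v_i)-C_0|a_i|^2\big)
\quad\text{satisfies}\quad\int e^\Psi\bar f(s)^{\otimes N}\le1 .
\]
Thus \eqref{gibbs} yields
\[
\frac1N\int\sum_ia_i\cdot Y\,f_N(s)\le H_N(s)+\frac{C_0}N\int\sum_i|a_i|^2f_N(s).
\]
On the other hand, Proposition \ref{mean-square} and Lemma \ref{rare} with
$\theta=1$ give
\begin{equation}\label{forces}
\int\frac1N\sum_i|G_i-\nabla\bar u(s,x_i)|^2f_N(s)\le C\big(H_N(s)+N^{-\alpha}\big).
\end{equation}
Inserting the last two bounds in \eqref{entropy}, we arrive at
\[
H_N(t)\le H_N(0)+C\int_0^t\big(H_N(s)+N^{-\alpha}\big)ds .
\]
Gronwall's lemma and \eqref{forces} now give \eqref{main-est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chaos}]
Relative entropy with respect to a product measure is superadditive. By symmetry,
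the entropy of $f_{N,k}$ relative to $\bar f^{\otimes k}$ is therefore at most
$NH_N/\lfloor N/k\rfloor\le2kH_N$. Pinsker's inequality gives the first assertion.

For the second, lift the positions to $\RR^n$. By \eqref{R2},
\[
\Big|\frac d{dt}(z_i-\bar z_i)\Big|\le C|z_i-\bar z_i|
+|\kappa|\,|G_i-\nabla\bar u(t,x_i)|\qquad\text{for a.e. }t.
\]
The assertion follows from Gronwall's lemma and \eqref{main-est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We have $|\dot v_i|\le|\kappa|$. Hence the second moments of $\nu_N(t)$, and the
Lipschitz constant of $t\mapsto\nu_N(t)$ in the $1$-Wasserstein distance, are at
most $C(1+\frac1N\sum_i|v_i(0)|^2)$. This quantity has bounded expectation, which
gives tightness.

Let $g=(2\pi)^{-n/2}e^{-|v|^2/2}$, so that $\varrho=1$. The bounds on the entropy
and on the moments give
\begin{equation}\label{hbound}
\frac1N\int f_N(t)\log\frac{f_N(t)}{g^{\otimes N}}\le C\qquad\text{for all }N
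\text{ and }t\le T .
\end{equation}
Let $S_\sigma$ denote mollification at scale $\sigma$ on $\TT^n$, and put
$\xi_i=(S_\sigma\nabla u_X)(x_i)$.

\medskip\noindent\textbf{1. The forces.}
We claim that
\begin{equation}\label{key}
\lim_{\sigma\to0}\ \limsup_{N\to\infty}\ \sup_{t\le T}
\int\frac1N\sum_i|G_i-\xi_i|\,f_N(t)=0 .
\end{equation}
Two properties of $u_\mu$ hold uniformly in $\mu$. First, by the compactness noted
after \eqref{monotone},
\[
\omega(\sigma):=\sup_\mu\|\nabla u_\mu-S_\sigma\nabla u_\mu\|_2\to0
\qquad\text{as }\sigma\to0 .
\]
Second, divide the inequality $J_\mu(u_\mu)-J_\mu((1-s)u_\mu)\ge0$ by $s$ and let
$s\downarrow0$. Fatou's lemma gives
\[
\int\frac{|\nabla u_\mu|^2}{\sqrt{1-|\nabla u_\mu|^2}}\,dx\le C .
\]
So for $0<\varepsilon<1/12$, the set $U=\{|\nabla u_X|\ge1-6\varepsilon\}$ has
measure at most $C\sqrt\varepsilon$.

Fix such an $\varepsilon$ and a number $A\ge e^2$. Put
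$\delta_i^2=\fint_{B_\ell(x_i)}|\nabla u_X-\xi_i|^2dx$. For large $N$, every good
index satisfies
\begin{equation}\label{three}
|G_i-\xi_i|\le C_{\varepsilon,A}\big(\delta_i+N^{-\beta/2}\big)
+4\fint_{B_\ell(x_i)}\mathbf 1_U\,dx .
\end{equation}
Indeed, if $|\xi_i|\le1-2\varepsilon$, this is Theorem \ref{force}. If
$\delta_i>\varepsilon$, it follows from $|G_i-\xi_i|\le2$. In the remaining case,
the average of $1-|\nabla u_X|$ over $B_\ell(x_i)$ is at most $3\varepsilon$. Then
$U$ occupies at least half of that ball, and \eqref{three} again follows from
$|G_i-\xi_i|\le2$.

For a crowded cube we have $\Theta_Q\ge\hat p_Q(\log A-1)$, and so
$m_A\le2\cD/\log A$. The function $S_\sigma\nabla u_X$ has Lipschitz constant at
most $C/\sigma$. Thus \eqref{three}, \eqref{overlap} and \eqref{bad} yield
\[
\frac1N\sum_i|G_i-\xi_i|\le2\cC+\frac{C\cD}{\log A}+CA\sqrt\varepsilon
+C_{\varepsilon,A}\Big(\omega(\sigma)+\frac\ell\sigma+N^{-\beta/2}\Big).
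\]
By \eqref{hbound} and Lemma \ref{rare} with $\theta=\log M$,
\[
\int\cD f_N(t)\le C,\qquad \int\cC f_N(t)\le C/\log M .
\]
Now let $N\to\infty$, $\sigma\to0$, $\varepsilon\to0$ and $A\to\infty$, in this
order. This proves \eqref{key}.

\medskip\noindent\textbf{2. Absolute continuity.}
Pass to a subsequence along which $\nu_N$ converges in law to a random curve $f$.
Let $\psi_1,\psi_2,\dots$ be dense in $C(\TT^n)$, and put
\[
I_k(\mu)=\max_{j\le k}\Big(\int\psi_j\,d\mu-\log\int e^{\psi_j}dx\Big).
\]
Then $\int e^{NI_k(\mu_X)}g^{\otimes N}\le k$. By \eqref{gibbs} and \eqref{hbound},
\[
\int I_k(\mu_X)f_N(t)\le C+\frac{\log k}N .
\]
As $I_k$ is bounded and continuous, we obtain $\EE\,I_k(\rho(t))\le C$. When
$k\to\infty$, $I_k(\mu)$ increases to the entropy of $\mu$ relative to Lebesgue
measure. By monotone convergence and Fubini's theorem, almost surely
$\rho(t)\in L^1$ for a.e. $t$.

\medskip\noindent\textbf{3. The equation.}
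For $\varphi\in C_c^1((0,T)\times\TT^n\times\RR^n)$ put
\[
R_\sigma(f)=\int_0^T\!\int\big(\partial_t\varphi+v\cdot\nabla_x\varphi
-\kappa\,S_\sigma\nabla u_{\rho(t)}\cdot\nabla_v\varphi\big)\,df(t)\,dt .
\]
By \eqref{monotone}, $R_\sigma$ is bounded and continuous on $C([0,T];\mathcal P)$.
By \eqref{Newton},
\[
R_\sigma(\nu_N)=\frac\kappa N\sum_i\int_0^T(G_i-\xi_i)\cdot
\nabla_v\varphi(t,z_i(t))\,dt .
\]
Hence \eqref{key} shows that $\EE|R_\sigma(f)|\to0$ as $\sigma\to0$. By Step 2 and
dominated convergence, $R_\sigma(f)$ converges almost surely to the same expression
with $S_\sigma$ omitted. That expression therefore vanishes almost surely. Letting
$\varphi$ run through a countable dense family completes the proof.
\end{proof}

\section{Existence of entropy solutions and of regular solutions}\label{s5}

It remains to construct the solutions that appear in our hypotheses. Both arguments
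are standard.

\begin{proposition}\label{ex-ent}
Every probability density $f_N(0)$ with finite entropy and kinetic energy is the
initial value of an entropy solution on $[0,T]$, for every $T$. The solution can be
chosen symmetric if $f_N(0)$ is symmetric.
\end{proposition}

\begin{proof}
Mollify $\cE_N$ by a radial kernel at scale $\sigma$. The resulting forces
$G_i^\sigma$ are smooth, satisfy $|G_i^\sigma|\le1$, and converge to $G_i$ a.e.
Their flow preserves Lebesgue measure and changes each velocity by at most
$|\kappa|T$. The transported densities $f_N^\sigma(t)$ thus have constant entropy
and bounded second moments. They are also weakly equicontinuous in $t$, by their
equation.

By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1$ for every
$t$. By Egorov's theorem and equi-integrability, the products
$G_i^\sigma f_N^\sigma$ converge weakly to $G_if_N$. So the limit solves
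\eqref{Liouville}. The entropy inequality and the moment bound follow from lower
semicontinuity. Each step preserves symmetry.
\end{proof}

\begin{proposition}\label{ex-reg}
Let $f_0$ be a $C^1$ probability density satisfying \eqref{R1}, with spatial
marginal $\rho_0$. Suppose that $u_0\in C^{2,1/2}(\TT^n)$ solves
$-\dv\nabla L(\nabla u_0)=\rho_0-1$ and satisfies $\max|\nabla u_0|<1$. Then there
is a regular solution with initial value $f_0$ on some interval $[0,T]$.
\end{proposition}

\begin{proof}
The operator $\varphi\mapsto-\dv(D^2L(\nabla u_0)\nabla\varphi)$ is an isomorphism
between the spaces of mean-zero functions in $C^{2,1/2}$ and in $C^{0,1/2}$. For
$\eta>0$ put
\[
\mathcal U=\Big\{\rho:\ \int\rho\,dx=1,\ \|\rho-\rho_0\|_{C^{0,1/2}}\le\eta\Big\}.
\]
If $\eta$ is small, the inverse function theorem gives a continuous solution map
$\rho\mapsto u$ from $\mathcal U$ to $C^{2,1/2}$. Its values satisfy \eqref{R2}
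with a fixed constant.

Given $\rho\in C([0,T];\mathcal U)$ with $T\le1$, solve the linear Vlasov equation
with the corresponding potential and with datum $f_0$. Its flow is $C^1$ with
uniformly bounded derivative in $(x,v)$, and it changes velocities by at most
$|\kappa|$. The solution therefore satisfies \eqref{R1} with a fixed constant.

It follows that the spatial marginal $\tilde\rho$ of this solution has mass one and
is uniformly Lipschitz in $(t,x)$. By interpolation,
$\|\tilde\rho(t)-\rho_0\|_{C^{0,1/2}}\le Ct^{1/2}$. For small $T$, the continuous
map $\rho\mapsto\tilde\rho$ thus sends $C([0,T];\mathcal U)$ into a compact subset
of itself. Schauder's theorem gives a fixed point, which is the required solution.
\end{proof}

\end{document}
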